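# Exchangeability, representation insensitivity and the rate of learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coherent exchangeable inference is called representation insensitive if it does not depend on how the observations are sorted into categories. We determine what this principle implies for learning. Either no event that has occurred in fewer than half of the observations ever gets a positive lower probability, or all inferences converge to the observed frequencies at rate $n^{-1/2}$ or faster, uniformly in the data and in the number of categories. Behind this dichotomy lies a representation theorem. In the second case, the inferences for large counts derive from priors that are uniformly doubling in log-odds coordinates, and every locally doubling measure on the line occurs as such a prior. Except for Haldane's precise model, the imprecision cannot vanish faster than $n^{-1}$, and every power between $n^{-1}$ and $n^{-1/2}$ is attained. The only linear-vacuous predictions that the principle allows are those of the imprecise Dirichlet-multinomial models and their two limits.

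## 1. Introduction

This paper is about what a subject can learn from exchangeable observations when his inferences may not depend on the categories used to record them.

De Finetti [7] showed that an exchangeable probability model is a mixture of multinomial ones. De Cooman and Quaeghebeur [6] extended this to sets of desirable gambles. An exchangeable model then corresponds to a cone of polynomials on the simplex, and it can be updated on any sample, including one of probability zero. Their theorem leaves the choice of the cone open. In particular, exchangeability does not make predictions approach the observed frequencies. That requirement, known as Reichenbach's axiom, is usually added separately or obtained from assumptions on the prior, as in Diaconis and Freedman [9].

For precise probabilities, Johnson's sufficientness postulate leads to the Dirichlet priors [16]. For imprecise ones, Walley [13] proposed the principle that inferences should be invariant under pooling and splitting of categories. The imprecise Dirichlet-multinomial model (IDMM) of Walley and Bernard [14] satisfies it, and also satisfies a second principle called specificity [1]. De Cooman, Miranda and Quaeghebeur [5] studied the first principle, under the name *representation insensitivity*, for predictions of the next observation. They singled out the IDMM among the linear-vacuous systems by means of specificity, and left open how unique it is in being representation insensitive.

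De Cooman, De Bock and Diniz [4] used the cones of [6] to formulate both principles for all predictive inferences. They constructed several systems that satisfy both, and characterised the immediate predictions of the IDMM by a further assumption. As far as we know, no general result says whether a representation insensitive system has to learn, how fast it can learn, or what its priors look like.

We answer these questions in the framework of [4], which we recall in Section 2. In Section 3 we show that a single positive lower probability for a minority event forces all priors of the system to be uniformly doubling. In Section 4 we deduce Reichenbach's axiom, with a rate that does not depend on the number of categories. Section 5 contains the converses: every doubling prior for an event and every rate between the two extremes occurs, even under specificity. In Section 6 we characterise the immediate predictions of the IDMM without using specificity.

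The proofs are in Appendix A. Appendix B contains an estimate for doubling measures.

## 2. Inference systems

### 2.1. Cones of polynomials and their credal sets

Let $A$ be a non-empty finite set of categories and $\Sigma_A$ the simplex of chance vectors $\theta$ on $A$. For a count vector $m\in\mathbb N^A$, where zero counts are allowed, let $|m|=\sum_a m_a$ and $\theta^m=\prod_a\theta_a^{m_a}$. For $E\subseteq A$, let $\theta_E$ and $m_E$ be the sums of the components in $E$.

We write $\mu(g)$ for an integral, $g\mu$ for the measure with density $g$ relative to $\mu$, and $[\mu]=\mu/\mu(1)$ for a normalisation. Sets of probability measures carry the weak topology.

A set $\mathcal H$ of polynomials on $\Sigma_A$ is *Bernstein coherent* if:

- **B1.** $0\notin\mathcal H$;
- **B2.** $\mathcal H$ contains every non-zero polynomial that has a non-negative Bernstein expansion of some degree;
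- **B3.** $\mathcal H$ is closed under positive linear combinations.

By the Infinite Representation Theorem of [6], these sets correspond one-to-one to the coherent, exchangeable and time-consistent families of sets of desirable gambles. After a sample with count vector $m$, a polynomial $p$ is desirable iff $p\theta^m\in\mathcal H$.

**Definition 1** ([4]). An *inference system* $\Phi$ assigns to every category set $A$ a Bernstein coherent set $\Phi(A)$.

Its posterior lower previsions are
$$\underline H_A(p|m)=\sup\{c\in\mathbb R:(p-c)\theta^m\in\Phi(A)\}.$$
The *credal set* $\mathcal M_A(m)$ consists of the probability measures $\mu$ on $\Sigma_A$ such that $\mu(p)\ge\underline H_A(p|m)$ for all polynomials $p$. The *immediate prediction* for a gamble $f$ on the next observation is $\underline P_A(f|m)=\underline H_A(\sum_af(a)\theta_a|m)$.

The following is a version of Walley's Generalised Bayes Rule [12].

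**Proposition 1** (Updating). *Let $m,j\in\mathbb N^A$.*

1. *$\mathcal M_A(m)$ is non-empty, convex and compact, and $\underline H_A(p|m)=\min\{\mu(p):\mu\in\mathcal M_A(m)\}$.*
2. *If $\mu\in\mathcal M_A(m)$ and $\mu(\theta^j)>0$, then $[\theta^j\mu]\in\mathcal M_A(m+j)$.*
3. *If $\mu(\theta^j)>0$ for all $\mu\in\mathcal M_A(m)$, then every element of $\mathcal M_A(m+j)$ is of this form.*

### 2.2. Two inference principles

An onto map $\rho\colon A\to A'$ pools categories. It induces a linear map $R$ on chance vectors and count vectors, which adds the components in each fibre.

**Definition 2** ([4]). A system $\Phi$ is *representation insensitive* if, for all such $\rho$, all $m\in\mathbb N^A$ and all polynomials $p$ on $\Sigma_{A'}$,
$$(p\circ R)\theta^m\in\Phi(A)\iff p\theta^{Rm}\in\Phi(A').$$
It is *specific* if, for all non-empty $B\subseteq A$, all $m\in\mathbb N^A$ and all homogeneous polynomials $p$ in the variables $\theta_b$, $b\in B$,
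$$p\theta^m\in\Phi(A)\iff p\theta^{m|_B}\in\Phi(B).$$

A compact convex set of probability measures is determined by its lower envelope on the polynomials. Representation insensitivity therefore implies
$$R\,\mathcal M_A(m)=\mathcal M_{A'}(Rm).\tag{1}$$
In Sections 3, 4 and 6 we use the principle only through (1), and we do not assume specificity.

For two categories with counts $k$ and $l$, we write $\mathcal M(k,l)$ for the credal set, viewed as a set of laws for the chance $\theta\in[0,1]$ of the first category. By (1), the laws of $\theta_E$ under $\mathcal M_A(m)$ make up $\mathcal M(m_E,|m|-m_E)$ whenever $\emptyset\ne E\ne A$. Also, the reflection $\theta\mapsto1-\theta$ maps $\mathcal M(k,l)$ onto $\mathcal M(l,k)$.

So a non-trivial event that has occurred $k$ times in $n$ observations has lower probability
$$\varphi(n,k)=\min\{\nu(\theta):\nu\in\mathcal M(k,n-k)\}$$
and upper probability $1-\varphi(n,n-k)$. The *imprecision* after $n$ observations is
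$$\delta_n=\max_{0\le k\le n}\bigl(1-\varphi(n,n-k)-\varphi(n,k)\bigr).$$
We need a few elementary properties of $\varphi$, which go back to [5]; see also [4].

**Proposition 2.** *Let $\Phi$ be representation insensitive and $n\ge1$.*

1. *$\varphi(n,k)$ is non-decreasing in $k$, and $\varphi(n,k)\le k/n$.*
2. *If $\varphi(n,k)>0$, then $\varphi(n+1,k+1)\ge\varphi(n,k)$.*
3. *The mean $x$ of any element of $\mathcal M(k,n-k)$ satisfies $x\ge x\varphi(n+1,k+1)+(1-x)\varphi(n+1,k)$.*

**Example 1.** The IDMM with parameter $s>0$ uses the Dirichlet priors $\operatorname{Dir}(\alpha)$ with all $\alpha_a>0$ and $|\alpha|<s$. It has $\varphi(n,k)=k/(n+s)$ and $\delta_n=s/(n+s)$. Haldane's system [4] has $\varphi(n,k)=k/n$. The system that accepts just the polynomials that are positive on the interior of the simplex has $\varphi=0$. All three are representation insensitive. ♦

## 3. The priors of a responsive system

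### 3.1. Responsiveness

We want to exclude systems that refuse to learn, while assuming as little as possible.

**Definition 3.** A representation insensitive system is *responsive* if $\varphi(n,k)>0$ for at least one pair $(n,k)$ with $2k<n$.

For instance, it is enough that the subject will pay some positive price for a bet on black after drawing one black and two white marbles.

**Proposition 3** (Priors). *Let $\Phi$ be responsive. There is an integer $\kappa\ge1$, and for every $A$ with $|A|\ge2$ a convex cone $\mathcal P_A$ of non-zero Radon measures on the interior of $\Sigma_A$, such that*
$$\mathcal M_A(m)=\{[\theta^m\Pi]:\Pi\in\mathcal P_A\}\quad\text{whenever }m_a\ge\kappa\text{ for all }a\in A.$$

We call the elements of $\mathcal P_A$ the *priors* of the system. They may be improper. For two categories we write $\mathcal P$.

Equation (1) concerns marginals. Together with exchangeability it also restricts conditional distributions. The next result is an imprecise counterpart of the neutrality properties that characterise Dirichlet distributions [3].

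**Proposition 4** (Sections). *Let $\Phi$ be responsive, $|A|\ge3$ and $a\in A$, and put $w=(\theta_b/(1-\theta_a))_{b\ne a}$. If all counts in $m$ are at least $\kappa$ and $\mu\in\mathcal M_A(m)$, then the conditional law of $\theta_a$ given $w$ almost surely belongs to $\mathcal M(m_a,|m|-m_a)$. Consequently, every $\Pi\in\mathcal P_A$ has a disintegration $\Pi=\int\pi_w\,\zeta(dw)$, where $\pi_w\in\mathcal P$ is a measure in the variable $\theta_a$.*

### 3.2. Representation by doubling measures

Fix $a_0\in A$. The coordinates $\log(\theta_a/\theta_{a_0})$, $a\ne a_0$, identify the interior of $\Sigma_A$ with $\mathbb R^{|A|-1}$. For two categories this is the log-odds $t=\log(\theta/(1-\theta))$. Haldane's improper prior becomes Lebesgue measure.

**Definition 4.** A non-zero Radon measure $\Pi$ on $\mathbb R^d$ is *locally $D$-doubling* if $\Pi(Q)\le D\,\Pi(Q')$ for all closed axis-parallel cubes $Q,Q'$ that share a face and have the same side $r\le1$.

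**Theorem 5** (Doubling Representation). *For every responsive system there is a constant $D$ such that, for all $A$ with $|A|\ge2$, all priors in $\mathcal P_A$ are locally $D$-doubling.*

Three categories suffice to see why. Split an event into two parts and move only the chance of a very small part. By Proposition 4 this is a motion along a prior in $\mathcal P$. A step of unit size in the log-odds of the small part is a very small step in the log-odds of the whole event. Regularity at unit scale is thereby passed down to all smaller scales.

**Example 2.** The IDMM priors for two categories are $\theta^{\alpha_1}(1-\theta)^{\alpha_2}dt$, and they are locally $e^s$-doubling. Locally doubling measures have full support and no atoms. So no responsive system has a prior that gives positive mass to $\theta=1/2$, or one that rules out $\theta<0.01$. ♦

## 4. Learning

We can now state our main result.

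**Theorem 6** (Learning). *For a representation insensitive system, the following statements are equivalent:*

1. *the system is responsive;*
2. *$\delta_n\to0$;*
3. *there is a constant $C$ such that for all $A$, all $E\subseteq A$, all $m$ with $n=|m|\ge1$ and all $\mu\in\mathcal M_A(m)$,*
$$\mu\Bigl(\bigl(\theta_E-\tfrac{m_E}n\bigr)^2\Bigr)\le C\,\frac{(m_E+1)(n-m_E+1)}{n^3}.\tag{2}$$

*When they hold, every gamble $f$ on every category set $A$ satisfies*
$$\Bigl|\underline P_A(f|m)-\frac1n\sum_am_af(a)\Bigr|\le\frac32\sqrt{\frac Cn}\,(\max f-\min f).\tag{3}$$

The right-hand side of (2) has the order of the binomial sampling variance, also for rare events. Responsiveness is a qualitative condition on one data set, and it yields this bound for all data sets. In particular, a representation insensitive system cannot converge slowly.

**Corollary 7** (Three regimes). *A representation insensitive system satisfies exactly one of the following:*

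1. *$\delta_n=0$ for all $n\ge1$, and for $m\ne0$ the only element of $\mathcal M_A(m)$ is Haldane's posterior $\operatorname{Dir}(m)$;*
2. *there are $c,c'>0$ such that $c\,n^{-1}\le\delta_n\le c'n^{-1/2}$ for all large $n$;*
3. *$\delta_n\ge\frac12-\frac1n$ for all $n\ge1$.*

These results concern categories that are observed directly. For latent categories, prior near-ignorance can prevent learning altogether [11].

## 5. Which priors and rates occur

### 5.1. A construction

Fix $s>0$ and a non-empty set $\mathcal G$ of Borel functions $\gamma\colon\mathbb R\to(0,\infty)$. Let $\mathcal F_A$ be the set of all *bounded* functions on the interior of $\Sigma_A$ of the form
$$g=\gamma\bigl(\log(\ell_1/\ell_2)\bigr),$$
where $\gamma\in\mathcal G$ and $\ell_1,\ell_2$ are non-zero linear forms with non-negative coefficients. Define
$$\Phi_{\mathcal G,s}(A)=\{p:\operatorname{Dir}(\alpha)(pg)>0\text{ for all }g\in\mathcal F_A\text{ and all }\alpha\in(0,\infty)^A\text{ with }|\alpha|<s\}.$$
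For $\mathcal G=\{1\}$ this is the IDMM system of [4]. The extra factor $g$ is suggested by density ratio classes [8], whose stability under updating and marginalisation was studied by Wasserman [15].

**Proposition 8.** *$\Phi_{\mathcal G,s}$ is a representation insensitive and specific inference system. Its credal set $\mathcal M_A(m)$ is the closed convex hull of the measures $[g\operatorname{Dir}(m+\alpha)]$.*

### 5.2. Sharpness

**Theorem 9** (Every doubling prior occurs). *For every $D\ge1$ there is a responsive and specific system whose cone $\mathcal P$ contains all locally $D$-doubling measures on $\mathbb R$.*

Together with Theorem 5, this says that **a measure on the log-odds line is a prior of some responsive system iff it is locally doubling**. Doubling measures can be singular [2], so the two principles do not even force priors to have densities.

**Theorem 10** (Every intermediate rate occurs). *Let $\omega\colon(0,\infty)\to(0,1]$ be non-decreasing, with $\omega(x)/x$ non-increasing. There is a responsive and specific system for which*
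$$\delta_n\asymp n^{-1/2}\,\omega(n^{-1/2}).$$
*In particular, some representation insensitive system has $\delta_n\asymp n^{-\beta}$ with $\beta>0$ iff $\frac12\le\beta\le1$.*

**Example 3.** For $\omega=1$ we take for $\mathcal G$ all Borel functions with values in $[1,2]$. The subject then uses the priors of the IDMM but trusts their densities only up to a factor of two. Both principles still hold, and his imprecision has exact order $n^{-1/2}$. ♦

## 6. The place of the imprecise Dirichlet-multinomial model

Theorem 10 shows that representation insensitivity and specificity are far from characterising the IDMM. One simple property of its predictions does so. Immediate predictions are *linear-vacuous*, or *mixing* [5], if
$$\underline P_A(f|m)=\varepsilon_n\frac1n\sum_am_af(a)+(1-\varepsilon_n)\min f,\qquad n=|m|\ge1,$$
for some numbers $\varepsilon_n\in[0,1]$. In that case $\varphi(n,k)$ is proportional to $k$.

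**Theorem 11** (Characterisation of the IDMM). *Let $\Phi$ be representation insensitive, and assume that $\varphi(n,k)=k\varphi(n,1)$ for all $n\ge1$ and $0\le k\le n$. Then there is an $s\in[0,\infty]$ such that, for all $A$, $f$ and $m\ne0$,*
$$\underline P_A(f|m)=\frac{\sum_am_af(a)+s\min f}{|m|+s}.$$

The value $s=0$ gives Haldane's predictions, and $s=\infty$ stands for the vacuous ones. So the sequence $\varepsilon_n$, which looks like an infinite family of free parameters, is fixed by its first term.

## 7. Conclusions

Once a system responds to a single minority event, coherence, exchangeability and representation insensitivity imply Reichenbach's axiom, at the parametric rate or faster. The regularity that they impose on the prior for an event is exactly the doubling property. Among the systems that learn and remain imprecise, the IDMM has the fastest possible order of convergence, and it supplies the only linear-vacuous predictions.

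Our results have three limits. First, we assume representation insensitivity for all predictive inferences, as in [4]. In [5] it is required only for the next observation. The examples of Section 5 satisfy that weaker requirement too, but we do not claim Theorems 6 and 11 under it. Second, the priors describe the credal sets only when all counts are at least $\kappa$, although (2) holds for all counts. Third, Theorem 9 identifies the individual priors that can occur for an event. It does not list all families of cones $\mathcal P_A$.

## Appendix A. Proofs

**Proof of Proposition 1.** A polynomial that is strictly positive on $\Sigma_A$ has a positive Bernstein expansion [6, Appendix B], so its product with $\theta^m$ belongs to $\Phi(A)$. With B1 and B3, it follows that $\underline H_A(\cdot|m)$ lies between $\min$ and $\max$, and is super-additive and positively homogeneous. The Hahn–Banach, Stone–Weierstrass and Riesz theorems give statement 1. Moreover,
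$$\underline H_A(p|m)>0\ \Rightarrow\ p\theta^m\in\Phi(A)\ \Rightarrow\ \underline H_A(p|m)\ge0.$$

If $c<\underline H_A(p|m+j)$, then $(p-c)\theta^j\theta^m\in\Phi(A)$, so $\mu((p-c)\theta^j)\ge0$ for all $\mu\in\mathcal M_A(m)$. This proves statement 2.

Under the hypothesis of statement 3, the updated measures form a compact convex set. Suppose that $\mu'\in\mathcal M_A(m+j)$ lies outside it. By separation there is a polynomial $p$ with $\mu'(p)<0$ and $\mu(p\theta^j)>0$ for all $\mu\in\mathcal M_A(m)$. Then $\underline H_A(p\theta^j|m)>0$, so $p\theta^{m+j}\in\Phi(A)$. Hence $\mu'(p)\ge0$, a contradiction. ∎

**Proof of Proposition 2.** Applying (1) to the counts $(k,k',n-k-k')$ gives $\varphi(n,k+k')\ge\varphi(n,k)+\varphi(n,k')$. So $\varphi(n,\cdot)$ is non-decreasing and $\varphi(n,0)=0$.

Now take $n$ categories observed once each, and one unobserved category. By (1) and convexity, the credal set contains a measure that is symmetric in the observed categories. Any $k$ of them then have total mean at most $k/n$, so $\varphi(n,k)\le k/n$.

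Statement 2 follows from Proposition 1(3) and $\nu(\theta^2)\ge\nu(\theta)^2$. Statement 3 follows from Proposition 1(2) and $\nu(\theta)=\nu(\theta\cdot\theta)+\nu(\theta(1-\theta))$. ∎

**Proof of Proposition 3.** Let $\varphi(n,k)>0$ with $l=n-k>k$. Suppose that some $\nu\in\mathcal M(k,l)$ is concentrated on $\{0,1\}$. Its mean is positive, so $[\theta\nu]\in\mathcal M(k+1,l)$ is the unit mass at $1$. This gives $\varphi(n+1,l)=0$. But Proposition 2 gives
$$\varphi(n+1,l)\ge\varphi(n+1,k+1)\ge\varphi(n,k)>0.$$

So every $\nu\in\mathcal M(k,l)$ gives every monomial a positive integral. Let $\kappa=l+1$. By Proposition 1(3), for $k',l'\ge\kappa$ the elements of $\mathcal M(k',l')$ are updates by a monomial that vanishes at $0$ and at $1$. They are therefore concentrated on $(0,1)$.

If all $m_a\ge\kappa$, then (1) shows that every $\mu\in\mathcal M_A(m)$ is concentrated on the interior of $\Sigma_A$. By Proposition 1(2) and (3), the cone
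$$\mathcal P_A=\{c\,\theta^{-m}\mu:c>0,\ \mu\in\mathcal M_A(m)\}$$
is then the same for all such $m$. ∎

**Proof of Proposition 4.** Put $k=m_a$ and $l=|m|-m_a$. Let $j$ be a count vector with $j_a=0$, so that $\theta^j=(1-\theta_a)^{|j|}w^j$. By Proposition 1(2) and (1), the law of $\theta_a$ under $[\theta^j\mu]$ belongs to $\mathcal M(k,l+|j|)$. By Proposition 3 we may divide by $(1-\theta_a)^{|j|}$. So the law of $\theta_a$ under $[w^j\mu]$ belongs to $\mathcal M(k,l)$.

Let $p$ be a polynomial whose integral is non-negative for all elements of $\mathcal M(k,l)$. We have shown that $\mu(w^jp(\theta_a))\ge0$ for all $j$. Every continuous function $h\ge0$ on $\Sigma_{A\setminus\{a\}}$ is a uniform limit of non-negative combinations of monomials, by Bernstein approximation. Hence $\mu(h(w)p(\theta_a))\ge0$, and the conditional expectation of $p(\theta_a)$ given $w$ is almost surely non-negative. Countably many such $p$ determine $\mathcal M(k,l)$, which proves the first statement.

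The second follows because $\theta^m$ is the product of $\theta_a^k(1-\theta_a)^l$ and a positive function of $w$. ∎

Until the end of the proof of Theorem 5, the system is responsive. By (1), every $\nu\in\mathcal M(2\kappa,\kappa)$ is the law of $\theta_1+\theta_2$ under some $\mu\in\mathcal M_{\{1,2,3\}}(\kappa,\kappa,\kappa)$. By (1) and convexity, we can take $\mu$ symmetric in categories $1$ and $2$. We call such a $\mu$ a *lift* of $\nu$.

**Lemma 12.** *All $\pi\in\mathcal P$ have full support. For every compact interval $K$ of log-odds and every $\varepsilon>0$, the ratio $\pi(K)/\pi(J)$ is bounded over all $\pi\in\mathcal P$ and all intervals $J\subseteq K$ of length at least $\varepsilon$.*

*Proof.* We first work in the variable $\theta$. Call a non-empty interval $(a,b)\subseteq(0,1)$ a *gap* if some $\pi\in\mathcal P$ vanishes on it. The reflection of a gap is a gap. A non-empty limit of gaps is a gap, by the compactness of $\mathcal M(\kappa,\kappa)$ and the portmanteau theorem.

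We claim that if $(a,b)$ is a gap and $q=(1-b)/(1-a)$, then $(0,1-q)$ is a gap. Among the gaps with this ratio $q$, choose one for which $a$ is minimal, and suppose that $a>0$. Take $\nu\in\mathcal M(2\kappa,\kappa)$ that vanishes on $(a,b)$. By minimality, $a$ lies in the support of $\nu$.

Let $\mu$ be a lift of $\nu$. By symmetry, its support contains a point $\theta^*$ with $\theta_1^*+\theta_2^*=a$ and $\theta_1^*\le a/2$. The function $y=\theta_3/(1-\theta_1)$ is continuous at $\theta^*$, where it takes the value $y^*=(1-a)/(1-\theta_1^*)$. So every neighbourhood of $y^*$ has positive probability.

Under $\mu$, the variable $\theta_3=(1-\theta_1)y$ almost surely avoids $(1-b,1-a)$. By Proposition 4, there are therefore values $y$ arbitrarily close to $y^*$ for which
$$\Bigl(1-\frac{1-a}y,\ 1-\frac{1-b}y\Bigr)\cap(0,1)$$
is a gap. In the limit, $(\theta_1^*,1-q(1-\theta_1^*))$ is a gap. It has ratio $q$ and left endpoint smaller than $a$. This contradiction proves the claim.

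If there were any gap, the claim and a reflection would give a gap $(q,1)$. Its ratio is $0$, so the claim would make $(0,1)$ a gap. That is impossible, so all priors have full support.

For non-empty open $U$, the map $\nu\mapsto\nu(U)$ is thus positive and lower semicontinuous on the compact set $\mathcal M(\kappa,\kappa)$. So it has a positive minimum. There are finitely many open intervals such that every admissible $J$ contains one of them, and $\theta^\kappa(1-\theta)^\kappa$ is bounded away from zero on $K$. The second statement follows. ∎

**Proof of Theorem 5.** We first treat $\mathcal P$, in the variable $t$. For $0<r\le1$, let $D(r)$ be the supremum of $\pi(I)/\pi(I')$ over all $\pi\in\mathcal P$ and all adjacent closed intervals $I,I'$ of length $r$. Put $K_r=[\log r-6,\log r+4]$, and let
$$\Gamma(r)=\sup\frac{\pi(K_r)}{\pi(J)},\qquad C_0=\sup\frac{\pi([-4,5])}{\pi([0,1])},$$
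where $\pi$ ranges over $\mathcal P$ and $J$ over the subintervals of $K_r$ of length $1/12$. Both suprema are finite by Lemma 12. We shall prove that
$$D(r)\le3C_0\,\Gamma(r)^2.\tag{4}$$

This is enough. Indeed, (4) shows that $D(1/12)<\infty$. Each $K_r$ is covered by at most $121$ consecutive intervals of length $1/12$, one of which is $J$. So $\Gamma(r)\le121\,D(1/12)^{120}$ for every $r$, and a second application of (4) bounds $D(r)$ uniformly.

*Step 1: reduction.* By Choquet's theorem [10], every element of the compact convex metrisable set $\mathcal M(2\kappa,\kappa)$ is a mixture of its extreme points. It therefore suffices to prove $\pi(I)\le3C_0\Gamma(r)^2\pi(I')$ when $\pi$ spans an extreme ray of $\mathcal P$. Reflection preserves extreme rays and maps $t$ to $-t$, so we may assume that $I\cup I'\subseteq[-1,\infty)$.

*Step 2: a product lift.* Let $\nu$ be the extreme point of $\mathcal M(2\kappa,\kappa)$ that corresponds to $\pi$, and let $\mu$ be a lift of $\nu$. We use the variables
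$$t=\log\frac{\theta_1+\theta_2}{\theta_3},\qquad\lambda=\log\frac{\theta_1+\theta_2}{\theta_2}\in(0,\infty),\qquad z=\log\frac{\theta_2}{\theta_3}=t-\lambda.$$
Apply Proposition 4 with $a=3$. It shows that the law of $\theta_1+\theta_2$, given any event of positive probability determined by $\lambda$, belongs to $\mathcal M(2\kappa,\kappa)$. The laws given such an event and given its complement average to $\nu$, so both equal $\nu$. Thus $t$ and $\lambda$ are independent under $\mu$.

The monomial $(\theta_1\theta_2\theta_3)^\kappa$ is the product of $(\theta_1+\theta_2)^{2\kappa}\theta_3^\kappa$ and a function of $\lambda$. Hence the prior $\Pi=(\theta_1\theta_2\theta_3)^{-\kappa}\mu$ has the form
$$\Pi=\pi(dt)\,\eta(d\lambda)$$
for some Radon measure $\eta$ on $(0,\infty)$.

*Step 3: moving the first category.* Apply Proposition 4 with $a=1$. It gives $\Pi=\int\pi_z\,\zeta(dz)$, where $\pi_z\in\mathcal P$ is a measure in the variable
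$$\tau=\log\frac{\theta_1}{1-\theta_1}=\log(e^\lambda-1)-\log(1+e^{-z}).$$
Call a closed interval $\Lambda\subseteq[r/2,4r]$ of length $r/3$ a *window*. Since each $\pi_z$ has full support, $0<\eta(\Lambda)<\infty$.

For $z\ge-5$ and $\lambda\in[r/2,4r]$, we have
$$\log\frac r2-\log(1+e^5)\le\tau\le\log\bigl(r(e^4-1)\bigr),\qquad\frac{\partial\tau}{\partial\lambda}=\frac1{1-e^{-\lambda}}\ge\frac1{4r}.$$
So for such $z$, a window corresponds to a subinterval of $K_r$ of length at least $1/12$. Consequently, for all windows $\Lambda,\Lambda'$ and all Borel sets $W\subseteq[-5,\infty)$,
$$\Pi(z\in W,\lambda\in\Lambda)\le\Gamma(r)\,\Pi(z\in W,\lambda\in\Lambda').$$
Let $T\subseteq[-1,\infty)$ be a compact interval, and take $W=T-\Lambda$. Since $t=z+\lambda$, we get
$$\pi(T)\eta(\Lambda)\le\Pi(z\in W,\lambda\in\Lambda)\le\Gamma(r)\,\pi(T-\Lambda+\Lambda')\,\eta(\Lambda').\tag{5}$$
With $T=[0,1]$ and the two windows interchanged, (5) gives $\eta(\Lambda')\le C_0\Gamma(r)\eta(\Lambda)$. Substituting this in (5) yields
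$$\pi(T)\le C_0\,\Gamma(r)^2\,\pi(T-\Lambda+\Lambda').\tag{6}$$

*Step 4: adjacent intervals.* Cut $I$ into three intervals of length $r/3$, and let $T$ be one of them. Let $d$ be the centre of $I'$ minus the centre of $T$, so that $|d|\le4r/3$. Then $\Lambda=[2r,7r/3]$ and $\Lambda'=\Lambda+d$ are windows, and $T-\Lambda+\Lambda'=I'$. Adding (6) over the three pieces proves (4).

*Step 5: more categories.* Let $D=\sup_rD(r)$ and $\Pi\in\mathcal P_A$ with $|A|\ge3$. Let $Q'$ be obtained from a cube $Q$ by a shift of one side length along the coordinate $\log(\theta_a/\theta_{a_0})$. Fixing the other coordinates means fixing $w$ in Proposition 4. The remaining coordinate is then a translate of the log-odds of $\theta_a$. Integrating the doubling inequality for $\pi_w$ gives $\Pi(Q)\le D\,\Pi(Q')$. ∎

**Proof of Theorem 6.** Assume statement 1. By (1), it suffices to prove (2) for $\nu\in\mathcal M(k,l)$ with $k+l=n$. By Theorem 5 and Proposition 13 in Appendix B, there are $\kappa_1\ge\kappa$ and $C_1$ such that
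$$\nu\bigl((\theta-k/n)^2\bigr)\le C_1kl/n^3\quad\text{whenever }k,l\ge\kappa_1.$$

Now let $k<\kappa_1$ and $n\ge2\kappa_1$. By (1), $\nu$ is the law of $\theta_1$ under a posterior for the counts $(k,\kappa_1-k,n-\kappa_1)$. We have $\theta_1\le\theta_1+\theta_2$, and the previous bound applies to $\theta_1+\theta_2$. So $\nu(\theta^2)\le2(\kappa_1^2+C_1\kappa_1)/n^2$. Since $(k+1)(l+1)\ge n$, this gives (2). The case $l<\kappa_1$ is symmetric, and the cases $n<2\kappa_1$ are covered by enlarging $C$. This proves statement 3.

Since $(k+1)(l+1)\le9n^2/4$, statement 3 gives $|\mu(\theta_E)-m_E/n|\le\frac32\sqrt{C/n}$ for all events $E$. This implies statement 2. Integrating over the level sets of $f$ gives (3).

Finally, suppose that the system is not responsive, and take $k=\lceil n/2\rceil-1$. Then $\varphi(n,k)=0$, whereas $1-\varphi(n,n-k)\ge k/n$ by Proposition 2. So $\delta_n\ge\frac12-\frac1n$, and statement 2 fails. ∎

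**Proof of Corollary 7.** We have just seen that a system that is not responsive satisfies statement 3. A responsive one has $\delta_n\le c'n^{-1/2}$.

Let $b_n=\max_k(k-n\varphi(n,k))$. By Proposition 2(1), $0\le b_n\le n\delta_n\le2b_n$. By Proposition 2(3), the mean $x$ of any element of $\mathcal M(k,n-k)$ satisfies $(n+1)x\ge k+x-b_{n+1}$. Hence $b_n\le b_{n+1}$.

So if some $b_n$ is positive, the lower bound in statement 2 holds. Otherwise $\mu(\theta_a)=m_a/|m|$ for all $m\ne0$ and all $\mu\in\mathcal M_A(m)$. Applying this to the updates of $\mu$ shows that $\mu$ has the moments of $\operatorname{Dir}(m)$. The three cases clearly exclude each other. ∎

**Proof of Proposition 8.** B1–B3 hold because every $g\operatorname{Dir}(\alpha)$ is a non-zero finite measure on the interior of $\Sigma_A$. The lower prevision $\underline H_A(p|m)$ is the infimum of the expectations $[g\operatorname{Dir}(m+\alpha)](p)$, which identifies the credal sets.

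Regard the elements of $\mathcal F_A$ as functions on positive vectors that are homogeneous of degree zero. Suppose that a linear map $L\colon\mathbb R^{A'}\to\mathbb R^A$ sends positive vectors to positive vectors. Then $g\in\mathcal F_A$ implies $g\circ L\in\mathcal F_{A'}$.

*Representation insensitivity.* Under $\operatorname{Dir}(m+\alpha)$, the vector $u=R\theta$ has law $\operatorname{Dir}(Rm+R\alpha)$ and is independent of $v=(\theta_a/u_{\rho(a)})_{a\in A}$. Moreover, $\theta=L_vu$ for a map $L_v$ of the above kind.

If $p\theta^{Rm}\in\Phi_{\mathcal G,s}(A')$, then $p(u)g(L_vu)$ has positive expectation for each fixed $v$. Averaging over $v$ gives $(p\circ R)\theta^m\in\Phi_{\mathcal G,s}(A)$. Conversely, assume the latter, and let $g'$ and $\alpha'$ be admissible for $A'$. Take $g=g'\circ R$ and any positive $\alpha$ with $R\alpha=\alpha'$. This shows that $pg'$ has positive expectation under $\operatorname{Dir}(Rm+\alpha')$.

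*Specificity.* We may assume that $B\ne A$. Write $\theta=(yu,(1-y)v)$ with $y=\theta_B$, $u\in\Sigma_B$ and $v\in\Sigma_{A\setminus B}$. Under $\operatorname{Dir}(m+\alpha)$, the vector $u$ has law $\operatorname{Dir}((m+\alpha)|_B)$ and is independent of $(y,v)$. For fixed $(y,v)$, the map $u\mapsto(yu,(1-y)|u|v)$ is of the above kind. Also, $p(\theta)=y^{\deg p}p(u)$.

So $p\theta^{m|_B}\in\Phi_{\mathcal G,s}(B)$ implies $p\theta^m\in\Phi_{\mathcal G,s}(A)$, by averaging over $(y,v)$. Conversely, let $g'$ and $\alpha'$ be admissible for $B$. Take $g(\theta)=g'(\theta|_B)$, and extend $\alpha'$ by positive components so small that the total stays below $s$. Independence then gives the reverse implication. ∎

For two categories, the elements of $\mathcal F_A$ have the form $\gamma\circ\psi$, where
$$\psi(t)=\log\frac{ae^t+b}{ce^t+d},\qquad a,b,c,d\ge0.$$
Put $\sigma_1=ae^t/(ae^t+b)$ and $\sigma_2=ce^t/(ce^t+d)$. Then $\psi'=\sigma_1-\sigma_2$. Unless $\psi$ is constant, $\psi'$ has no zeros and $(\log|\psi'|)'=1-\sigma_1-\sigma_2$. So a non-constant $\psi$ is monotone and satisfies
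$$|\psi'|\le1,\qquad|(\log|\psi'|)'|\le1.\tag{7}$$

**Proof of Theorem 9.** Take $s=1$, and let $\mathcal G$ consist of the positive continuous densities of locally $D$-doubling measures. The two-category measures that define $\Phi_{\mathcal G,1}$ are
$$\gamma(\psi(t))\,\theta^{\alpha_1}(1-\theta)^{\alpha_2}\,dt.\tag{8}$$

We first show that they are all locally $8e^4D^8$-doubling. Let $I,I'$ be adjacent intervals of the same length $r\le1$. The factor $\theta^{\alpha_1}(1-\theta)^{\alpha_2}$ varies by a factor of at most $e^2$ on $I\cup I'$. This settles the case of constant $\psi$. Otherwise, by (7), $|\psi'|$ also varies by a factor of at most $e^2$ on $I\cup I'$. So $\psi(I)$ and $\psi(I')$ are adjacent, have lengths at most $1$, and have a length ratio below $8$. Hence $\int_{\psi(I)}\gamma\le8D^8\int_{\psi(I')}\gamma$. A change of variables gives the claimed constant.

Proposition 13 now shows that $\varphi(3k,k)\to1/3$, so the system is responsive. It also shows that, for fixed large $k$ and $l$, the posteriors of the measures (8) form a tight family on $\mathbb R$.

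Let $\pi$ be locally $D$-doubling, and put $\gamma_\varepsilon(t)=\pi([t,t+\varepsilon])/\varepsilon$. This function is positive and continuous, because $\pi$ has full support and no atoms. It is the density of an average of translates of $\pi$, so it belongs to $\mathcal G$. The function $\psi(t)=\log((e^t+b)/(be^t+1))$ is bounded for $b>0$, so $\gamma_\varepsilon\circ\psi$ is admissible.

Let $b\to0$ and $\alpha\to0$, and then $\varepsilon\to0$. This shows that $\pi$ is a vague limit of measures of the form (8). By tightness, their posteriors converge weakly to $[\theta^k(1-\theta)^l\pi]$. So this measure belongs to $\mathcal M(k,l)$, and $\pi\in\mathcal P$. ∎

**Proof of Theorem 10.** Take $s=1$, and let $\mathcal G$ consist of the Borel functions $\gamma\colon\mathbb R\to[1,2]$ such that $|\gamma(t)-\gamma(t')|\le\omega(|t-t'|)$ for $t\ne t'$. By (7), the two-category set $\mathcal F_A$ equals $\mathcal G$. Write $\mathbb E$ for expectation under $\operatorname{Beta}(k+\alpha_1,l+\alpha_2)$, and let $n=k+l$. The posterior means to be considered are
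$$\frac{\mathbb E(\theta\gamma)}{\mathbb E\gamma}=\mathbb E\theta+\frac{\operatorname{Cov}(\theta,\gamma)}{\mathbb E\gamma},\qquad\text{where }|\mathbb E\theta-k/n|\le1/n.\tag{9}$$

*Upper bound.* The Beta priors are locally $e$-doubling, so Proposition 13 applies to them when $k,l\ge\kappa_1$. With its notation, $|\gamma(t)-\gamma(t_0)|\le\omega(r)(1+|t-t_0|/r)$. The Cauchy–Schwarz inequality and $r\ge n^{-1/2}$ give
$$|\operatorname{Cov}(\theta,\gamma)|\le C\,\frac{\omega(r)}{nr}\le C\,n^{-1/2}\omega(n^{-1/2}).$$
If $k<\kappa_1$, the mean in (9) is at most $2\,\mathbb E\theta=O(1/n)$. The case $l<\kappa_1$ is symmetric. Since $\omega(1)/n\le n^{-1/2}\omega(n^{-1/2})$, the upper bound on $\delta_n$ follows. By Theorem 6 the system is responsive.

*Lower bound.* Fix $\alpha$, let $k=\lfloor n/2\rfloor$ and $t_0=\log(k/l)$, and take
$$\gamma(t)=1+\omega(n^{-1/2})\min\{1,\sqrt n\,(t-t_0)^+\}.$$
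The monotonicity assumptions on $\omega$ ensure that $\gamma\in\mathcal G$. The pair $\sqrt n\,(\theta-k/n,\,t-t_0)$ converges in distribution to $(Z/2,2Z)$ with $Z$ standard normal, and its first component has bounded second moments. Therefore
$$\frac{\sqrt n\,\operatorname{Cov}(\theta,\gamma)}{\omega(n^{-1/2})}\to\operatorname{Cov}\bigl(Z/2,\min\{1,2Z^+\}\bigr)>0.$$
Comparing the means (9) for this $\gamma$ and for the constant function $1$ gives the lower bound.

For the last statement, take $\omega(x)=\min\{1,x\}^{2\beta-1}$ and use Corollary 7. ∎

**Proof of Theorem 11.** Write $\varphi(n,k)=k/(n+s_n)$ with $s_n\in[0,\infty]$. The main task is to show that $s_n$ is constant.

*Step 1: $s_n$ increases to a finite limit.* Proposition 2(3) with $k=1$ gives $s_n\le s_{n+1}$. If $s_1=\infty$, the sequence is therefore constant, so assume that $s_1<\infty$. By Proposition 2(2), $\varphi(n,n)>0$ for all $n$. Hence $\varphi(3,1)>0$, and the system is responsive. Now (2) gives
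$$\frac{s_n}{n+s_n}=1-\varphi(n,n)=O(1/n),$$
so $s=\lim s_n$ is finite. We may assume that $s>0$.

*Step 2: defect measures.* Let $|A|\ge2$ and $m\ne0$, and let $\mu$ be a positive multiple of an element of $\mathcal M_A(m)$. For $a\in A$ and $j\in\mathbb N^A$, put
$$\Delta_a^\mu(\theta^j)=(|m|+|j|+s)\,\mu(\theta_a\theta^j)-(m_a+j_a)\,\mu(\theta^j).$$
These numbers are non-negative, by Proposition 1(2) and $s_n\le s$. Direct summation gives $\sum_b\Delta_a^\mu(\theta_b\theta^j)=\Delta_a^\mu(\theta^j)$. By de Finetti's theorem they are the moments of a unique finite measure $\Delta_a^\mu$ on $\Sigma_A$. For two categories, we write $\Delta^\nu$ for the measure that belongs to the first one.

Comparing moments gives three properties:

- (a) $\sum_a\Delta_a^\mu=s\mu$.
- (b) $\Delta_a^{\theta^j\mu}=\theta^j\Delta_a^\mu$, where the left-hand side refers to the counts $m+j$.
- (c) If $\nu$ is the image of $\mu$ under $\theta_E$, with the pooled counts, then $\Delta^\nu$ is the image of $\sum_{a\in E}\Delta_a^\mu$.

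*Step 3: $s_{3\kappa}=s$.* Let $j$ be a large integer and $n=3\kappa+j$. By Proposition 3, there is a $\nu\in\mathcal M(2\kappa,\kappa)$ for which $[\theta^j\nu]$ has the minimal mean $(n-\kappa)/(n+s_n)$. With $Z=\nu(\theta^j)$, we find
$$\Delta^\nu(\theta^j)=Z\,\frac{(n-\kappa)(s-s_n)}{n+s_n}\le Z(s-s_n).$$
Let $\mu$ be a lift of $\nu$, and put $h=(\theta_2/(1-\theta_1))^j$. Since $h\le(\theta_1+\theta_2)^j$, property (c) gives
$$\Delta_1^\mu(h)\le Z(s-s_n).\tag{10}$$

Let $\nu'$ be the image of $h\mu$ under $\theta_1$. By Proposition 4, $[\nu']\in\mathcal M(\kappa,2\kappa)$. The measure $(1-\theta)^j\nu'$ is the image of $\theta_2^j\mu$. By (b) and (c), $\Delta^{\nu'}$ and the image of $h\Delta_1^\mu$ therefore agree after multiplication by $(1-\theta)^j$. By (a), neither has mass at $1$, so they are equal. Taking total masses, we get
$$\Delta_1^\mu(h)=(3\kappa+s)\nu'(\theta)-\kappa\nu'(1)\ge\mu(h)\,\frac{\kappa(s-s_{3\kappa})}{3\kappa+s_{3\kappa}}.\tag{11}$$

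It remains to bound $\mu(h)$ from below. Let $c=\kappa+s$. Under $[(\theta_1+\theta_2)^j\mu]$, the mean of $\theta_3$ is $(\kappa+s_n)/(n+s_n)\le c/j$. Markov's inequality gives $\mu(\theta_3\le2c/j)\ge Z/2$. By the symmetry of the lift,
$$\mu(\theta_3\le2c/j,\ \theta_1\le\theta_2)\ge Z/4.$$
On this event, $h=(1-\theta_3/(1-\theta_1))^j\ge(1-4c/j)^j$. Combining this with (10) and (11) yields
$$\frac{\kappa(s-s_{3\kappa})}{3\kappa+s_{3\kappa}}\le4\,(1-4c/j)^{-j}(s-s_{3\kappa+j}).$$
The right-hand side tends to zero as $j\to\infty$, so $s_{3\kappa}=s$.

*Step 4: $s_1=s$.* Put $N=3\kappa$. Since $\varphi(1,1)>0$, Proposition 1(3) gives a $\nu\in\mathcal M(1,0)$ for which $[\theta^{N-1}\nu]$ has mean $N/(N+s)$. Then $\Delta^\nu(\theta^{N-1})=0$, so $\Delta^\nu$ is concentrated on $\{0\}$. Hence
$$\nu(\theta^{j+1})=\frac{j+1}{j+1+s}\,\nu(\theta^j)\quad\text{for all }j\ge1.$$
So $\nu$ is a mixture of $\operatorname{Beta}(1,s)$ and the unit mass at $0$, and its mean is at most $1/(1+s)$. Thus $s_1\ge s$, and $s_n$ is constant.

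*Step 5: gambles.* We now have $\varphi(n,k)=k/(n+s)$ for some $s\in[0,\infty]$. Let $|A|\ge2$ and $n=|m|$. Every $\mu\in\mathcal M_A(m)$ satisfies $\mu(\theta_a)\ge m_a/(n+s)$ for all $a$. So $\underline P_A(f|m)$ is at least the stated value.

Let $a_*$ minimise $f$, and choose $\mu\in\mathcal M_A(m)$ with $\mu(1-\theta_{a_*})=(n-m_{a_*})/(n+s)$. Then $\mu(\theta_a)=m_a/(n+s)$ for all $a\ne a_*$, so the stated value is attained. ∎

## Appendix B. Locally doubling measures

Let $\pi$ be locally $D$-doubling on $\mathbb R$. If it vanished on an interval, it would vanish on all intervals of a grid, so it has full support. It has no atoms, because
$$\pi(\{t\})\le D\,\pi([t+r,t+2r])\to0\quad\text{as }r\to0.$$
The next estimate is a Laplace-type bound in which the doubling property replaces smoothness of the prior. As before, $\theta=e^t/(1+e^t)$.

**Proposition 13.** *There are $\kappa_1$ and $C$, depending only on $D$, with the following property. Let $k,l\ge\kappa_1$, and put $n=k+l$, $t_0=\log(k/l)$ and $r=\sqrt{n/(kl)}$. Then $\theta^k(1-\theta)^l\pi$ is finite, and its normalisation $\nu$ satisfies*
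$$\nu\bigl((t-t_0)^2\bigr)\le Cr^2,\qquad\nu\bigl((\theta-k/n)^2\bigr)\le\frac C{n^2r^2}=C\,\frac{kl}{n^3}.$$

*Proof.* Let $c=3(3+\log D)$. Since $r^{-2}\ge\min\{k,l\}/2$, we can choose $\kappa_1$ so that $1/r\ge c$.

Put $x=t-t_0$, and write the likelihood $\theta^k(1-\theta)^l$, divided by its maximum, as $e^{-L(x)}$. Then $L(0)=L'(0)=0$ and $L''=n\theta(1-\theta)$. The logarithm of $\theta(1-\theta)$ is $1$-Lipschitz in $t$, so
$$r^{-2}e^{-|x|}\le L''(x)\le r^{-2}e^{|x|}.\tag{12}$$
Integrating twice gives $r^2L(x)\ge\frac13\min\{x^2,|x|\}$ for all $x$, and $r^2L(x)\le x^2$ for $|x|\le1$.

Let $S_j=\{jr\le|x|\le(j+1)r\}$ for $j\ge0$. The doubling property gives $\pi(S_j)\le D^j\pi(S_0)$. We have $L\le1$ on $S_0$ and $L\ge\frac13j\min\{j,c\}$ on $S_j$. So the total mass is finite, and
$$\nu(S_j)\le e\,D^j\exp\bigl(-\tfrac13j\min\{j,c\}\bigr).$$
For $j\ge c$ the right-hand side equals $e^{1-3j}$.

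Since $d\theta/dt=L''/n$, it follows from (12) that on $S_j$
$$|x|\le(j+1)r,\qquad|\theta-k/n|\le\frac{|x|e^{|x|}}{nr^2}\le\frac{(j+1)e^{j+1}}{nr}.$$
Squaring these bounds and summing against $\nu(S_j)$ proves both inequalities. ∎
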